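# Widom's Conjecture on Toeplitz Eigenvalues for Jordan Curves with a Corner, Polygons, and Splines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Widom conjectured that the eigenvalues of large Toeplitz matrices are distributed like the values of the symbol, unless the symbol continues analytically to one side of the unit circle. He proved this for continuous piecewise smooth symbols with exactly one singular point. We prove the conjecture, along the full sequence of sizes, for two classes with no bound on the number of singular points. The first consists of the Jordan curves with Hölder exponent above $1/2$ that have a corner, or a jump in a higher derivative at a regular point. The second consists of piecewise rational symbols with one nondegenerate break point. Here self-intersections and winding numbers are arbitrary, and every polygon with distinct vertices is included. We also find the leading asymptotics of Toeplitz determinants with nonzero winding number and finitely many break points.

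*Key words:* Toeplitz matrices; Widom's conjecture; canonical eigenvalue distribution; nonzero winding number; monodromy

*2020 Mathematics Subject Classification:* 15B05; 47B35; 30E15; 31A05

## 1 Introduction

Let $\phi\in L^\infty(\mathbb T)$ have Fourier coefficients $\phi_k$, and put
$$T_n[\phi]=(\phi_{j-k})_{j,k=0}^{n-1},\qquad D_n[\phi]=\det T_n[\phi].$$
We write $\phi(\theta)$ for $\phi(e^{i\theta})$, and derivatives are taken in $\theta$. The eigenvalues $\lambda_{1,n},\dots,\lambda_{n,n}$ of $T_n[\phi]$ are *canonically distributed* if
$$\lim_{n\to\infty}\frac1n\sum_{j=1}^n f(\lambda_{j,n})=\frac1{2\pi}\int_0^{2\pi}f(\phi(\theta))\,d\theta\qquad\text{for all }f\in C(\mathbb C).\tag{1.1}$$

Szegő proved (1.1) for real symbols. Tilli [16] proved it when the essential range has empty interior and connected complement. It fails for $\phi(z)=z$, and it fails in general for Laurent polynomials and rational functions [6, 9, 15]. Widom [17, 18] conjectured that (1.1) holds unless $\phi$ extends analytically to an annulus $r<|z|<1$ or $1<|z|<R$. See [1] for a survey of his work.

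**Definition 1.1.** Let $\phi$ be continuous. A point $e^{i\theta_0}$ is a *break point of order* $s\ge1$ if $\phi$ is $C^\infty$ on $[\theta_0-\delta,\theta_0]$ and on $[\theta_0,\theta_0+\delta]$ for some $\delta>0$, and $s$ is the least integer with $\phi^{(s)}(\theta_0+)\neq\phi^{(s)}(\theta_0-)$. We call $\phi$ *piecewise smooth* if it is $C^\infty$ away from finitely many break points.

A break point obstructs analytic extension to either side, so the conjecture predicts (1.1) whenever there is one. The closest earlier result is the following.

**Theorem 1.2** ([17]). *If $\phi$ is piecewise smooth and has exactly one break point, then (1.1) holds.*

Symbols with a single jump were treated in [2, 11, 17]. Individual eigenvalues for a single power singularity were studied in [3, 5]. The Fisher–Hartwig asymptotics of [7] allow many singularities, but they do not cover $\phi-\lambda$ when this function is continuous and has nonzero winding number. Two questions arise.

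**Question 1.3.** Does one break point force (1.1) if the symbol is rough elsewhere?

**Question 1.4.** Does (1.1) hold for curves with several break points and arbitrary winding numbers, such as polygons?

The difficulty is that contributions of different singular points to $D_n[\phi-\lambda]$ can cancel for all $\lambda$ at once. The lemniscate, a familiar exception for Faber polynomials [10, 12], shows that this happens. For $\phi(z)=z^{-1}\sqrt{1+z^2}$, the number $(-1)^nD_n[\phi-\lambda]$ is the coefficient of $z^n$ in $(\sqrt{1+z^2}-\lambda z)^{-1}$. Hence
$$D_{2k+1}[\phi-\lambda]=-\lambda(\lambda^2-1)^k .$$
This symbol extends to the punctured disc, so it does not contradict the conjecture. Still, its two branch points cancel exactly at every odd size.

We start from Jacobi's identity for complementary minors, in the form given by Böttcher and Widom [4], which goes back to [8, 17]. It reduces a Toeplitz determinant with winding number $-\kappa$ to a $\kappa\times\kappa$ determinant. We then exclude cancellation by studying the dependence on $\lambda$ near the value of $\phi$ at one break point.

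### 1.1 An outline of main results

#### 1.1.1 Jordan curves with a break point

In Section 3 we answer Question 1.3 for Jordan curves.

**Theorem 1.5.** *Let $\phi\in C^\beta(\mathbb T)$, $\beta>1/2$, be injective. Suppose that $\phi$ has a break point at which the one-sided first derivatives are nonzero and their ratio is not a negative number. Then (1.1) holds.*

The break point may have any order. Away from it $\phi$ may be nowhere differentiable, so the rest of the curve can contribute far more to the determinant than the break point does. Related results for polynomials are due to Miña-Díaz [12], for Faber polynomials of piecewise analytic curves, and to Saff and Stylianopoulos [14], for extremal polynomials of domains with an inward corner.

#### 1.1.2 Piecewise rational symbols

Call a piecewise smooth symbol *piecewise rational* if, between consecutive break points, it is a rational function of $\theta$ or of $z=e^{i\theta}$. At a break point with nonzero one-sided derivatives, the two adjacent pieces define invertible holomorphic germs $p_-(z)$ and $p_+(z)$. We call $p_+^{-1}\circ p_-$ the *transition map*.

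**Theorem 1.6.** *Let $\phi$ be piecewise rational, with break points $\omega_1,\dots,\omega_m$. Suppose that*

1. *$\phi(\omega_j)\ne\phi(\omega_1)$ for $j\neq1$;*
2. *the one-sided first derivatives at $\omega_1$ are nonzero;*
3. *the transition map at $\omega_1$ is not a Möbius transformation fixing another break point.*

*Then (1.1) holds.*

The point $\phi(\omega_1)$ may be separated by many arcs from the regions around which the curve winds.

**Corollary 1.7.** *Formula (1.1) holds in the following cases.*

*(a) $\phi$ is continuous and piecewise polynomial in $\theta$, and it has a break point that satisfies conditions 1 and 2 and about which $\phi$ is not locally even.*

*(b) $\phi$ is continuous and piecewise linear in $\theta$, with pairwise distinct vertices.*

Both results are proved in Section 4.

#### 1.1.3 Determinants with nonzero winding number

Let $\phi$ be piecewise smooth, with break points $\omega_j=e^{i\theta_j}$ of orders $s_j$, where $1\le j\le m$ and $m\geq1$. Put $\Gamma=\phi(\mathbb T)$. For $\lambda\notin\Gamma$ define
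$$L_j(\lambda)=-\frac i\pi\int_0^{2\pi}\log|e^{i\theta}-\omega_j|\,\frac{\phi'(\theta)\,d\theta}{\phi(\theta)-\lambda},\qquad 
X_j(\lambda)=\frac{\phi^{(s_j)}(\theta_j+)-\phi^{(s_j)}(\theta_j-)}{\phi(\omega_j)-\lambda}\,e^{L_j(\lambda)} .\tag{1.2}$$
For $\kappa\ge1$, let $w$ be the minimum of $\sum_j k_j(k_j+s_j)$ over $k\in\mathbb Z_{\ge0}^m$ with $\sum_jk_j=\kappa$. Let $\mathcal K$ be the set of minimizers. The Szegő constants $G$ and $E$ are recalled in (2.1).

**Theorem 1.8.** *Let $\phi-\lambda$ have winding number $-\kappa<0$, and put $a=z^\kappa(\phi-\lambda)$. Then, as $n\to\infty$,*
$$D_n[\phi-\lambda]=(-1)^{n\kappa}G[a]^nE[a]\,n^{-w}\Bigg(\sum_{k\in\mathcal K}C_k\prod_{j=1}^m\big(\omega_j^{-n}X_j(\lambda)\big)^{k_j}+o(1)\Bigg).\tag{1.3}$$
*The constants $C_k$ do not depend on $n$ or $\lambda$, and*
$$|C_k|=\prod_{i<j}|\omega_i-\omega_j|^{2k_ik_j}\prod_{j=1}^m\prod_{r=0}^{k_j-1}\frac{r!\,(r+s_j)!}{2\pi\, s_j!}\ne0 .$$

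Positive winding numbers reduce to negative ones on replacing $\phi(z)$ by $\phi(1/z)$, which transposes $T_n[\phi]$.

**Corollary 1.9.** *Let $\phi$ be piecewise smooth with $m\ge1$ break points. If $2\pi,\theta_2-\theta_1,\dots,\theta_m-\theta_1$ are linearly independent over $\mathbb Q$, then (1.1) holds along a set of integers of density one.*

**Remark 1.10.** We make no claim about the conjecture for arbitrary bounded symbols. Convergence along the full sequence also remains open for general piecewise smooth curves with self-intersections.

## 2 Toeplitz determinants with nonzero winding number

We may assume throughout that $1/2<\beta<1$. Let $a\in C^\beta$ have no zeros and winding number zero. The strong Szegő theorem [4, Theorem 1.2] states that
$$D_n[a]\sim G[a]^nE[a],\qquad G[a]=e^{(\log a)_0},\qquad E[a]=\exp\sum_{k\ge1}k(\log a)_k(\log a)_{-k}.\tag{2.1}$$

Let $\mathcal H$ be the Fourier multiplier equal to $1$ for $k<0$ and to $-1$ for $k\ge0$. It is bounded on $C^\beta$, and
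$$\mathcal Hg(\theta)=-g_0+\frac i{2\pi}\,\mathrm{p.v.}\!\int_{-\pi}^{\pi}g(\theta+t)\cot\frac t2\,dt .\tag{2.2}$$
Put $b=\exp(\mathcal H\log a)$ and $c=1/b$. Thus $b$ is the quotient of the Wiener–Hopf factors of $a$.

On $\ell^2(\mathbb Z_{\ge0})$, let $P_\kappa$ project onto the first $\kappa$ coordinates. Set
$$B_n=(b_{n+i+l+1})_{i,l\ge0},\qquad \widetilde B_n=(c_{-n-l-j-1})_{l,j\ge0}\,(I-P_\kappa).$$
The norms of these two operators tend to zero. By [4, Theorem 1.3], for $\kappa\geq1$ and large $n$,
$$D_n[z^{-\kappa}a]=(-1)^{n\kappa}D_{n+\kappa}[a]\,F_n,\qquad F_n=\det P_\kappa(I-B_n\widetilde B_n)^{-1}(b_{n+i-j})_{i,j\ge0}P_\kappa .\tag{2.3}$$
In particular, $F_n$ is bounded. When $a=z^\kappa(\phi-\lambda)$, we write $a_\lambda$, $b_\lambda$ and $F_n(\lambda)$.

The next lemma is proved in Appendix A.

**Lemma 2.1.** *Let $\phi\in C^\beta$, and suppose that (1.1) fails along an infinite set $\mathcal N_0\subset\mathbb N$. After possibly replacing $\phi(z)$ by $\phi(1/z)$, there are an infinite set $\mathcal N\subset\mathcal N_0$, a component $\Omega$ of $\mathbb C\setminus\Gamma$ with negative winding number, and an upper semicontinuous function $h<0$ on $\Omega$ such that*
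$$\limsup_{n\in\mathcal N}\frac1n\log|F_n(\lambda)|\le h(\lambda),\qquad\lambda\in\Omega.\tag{2.4}$$

### 2.1 Fourier coefficients near a break point

**Lemma 2.2.** *Let $\omega$ be a break point of $a$ of order $s$, and let $J$ be the jump of $(\log a)^{(s)}$ there. Let $u$ be smooth and supported inside an arc on which $a$ is smooth except at $\omega$. Suppose that $u(\omega e^{it})=u_*t^r+O(t^{r+1})$, and put $q=r+s$. Then*
$$(ub^{\pm1})_k=\mp\operatorname{sgn}(k)\,u_*\,b(\omega)^{\pm1}J\,\frac{q!}{2\pi\,s!}\,\frac{\omega^{-k}}{(ik)^{q+1}}+O\big(|k|^{-q-3/2}\big).$$
*For fixed $u$ and a fixed arc, the implied constant is bounded by a polynomial in $\|b^{\pm1}\|_\infty$, $\|\log a\|_\infty$ and the suprema over the arc of the one-sided derivatives of $\log a$ of order at most $q+4$.*

*Proof.* It suffices to treat $b$, with $\omega=1$. The function
$$\beta_p(t)=\frac1{2\pi}\sum_{k\ne0}\frac{e^{ikt}}{(ik)^{p+1}}$$
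has a unit jump in its $p$-th derivative at $0$ and no other singularity. The $p$-th derivative of $\mathcal H\beta_p$ is $(\pi i)^{-1}\log|2\sin(t/2)|$. So near $0$ the function $\mathcal H\beta_p$ differs from $t^p\log|t|/(\pi i\,p!)$ by a smooth function.

Localize $\log a$ to the arc, and subtract multiples of $\beta_s,\dots,\beta_{q+4}$ to obtain a function in $C^{q+4}$. The kernel of $\mathcal H$ is smooth off the diagonal. Hence, near the support of $u$,
$$\log b=g+\psi,\qquad \psi=t^sv(t)\log|t|,\qquad v(0)=\frac J{\pi i\,s!},$$
where $g\in C^{q+3}$ and $v$ is a polynomial. The norms of $g$ and $v$ are bounded linearly by the quantities in the statement.

Let $\chi$ be a cutoff equal to $1$ near $0$, and put
$$\varrho=ub-u_*b(1)v(0)\,\chi\,t^q\log|t| .$$
Write $b=e^g(1+\psi)+e^g(e^\psi-1-\psi)$. Since $2s\ge s+1$, we obtain $\varrho\in C^q$ and
$$|\varrho^{(q+1)}(t)|\le M|t|^{-1/2},\qquad|\varrho^{(q+2)}(t)|\le M|t|^{-3/2}.$$

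The constant $M$ has the claimed polynomial bound. Indeed, $|g-g(0)|+|\psi|\le1$ on an interval $|t|\le t_0$ with $1/t_0$ polynomially bounded, and there we use the decomposition above. For $|t|\ge t_0$ we differentiate $b=e^{g+\psi}$ directly.

Integrate by parts $q+1$ times, and once more on $|t|>1/|k|$. This gives $\varrho_k=O(M|k|^{-q-3/2})$. Finally, the formula for $\mathcal H\beta_q$ gives
$$(\chi\,t^q\log|t|)_k=-\frac{q!}{2|k|(ik)^q}+O(|k|^{-\infty}),$$
and the lemma follows. ∎

### 2.2 Proof of Theorem 1.8

Write $(I-B_n\widetilde B_n)^{-1}=I+B_nR_n$, where $R_n=\widetilde B_n(I-B_n\widetilde B_n)^{-1}$ is bounded uniformly in $n$. Put $\nu=n+\kappa-1$. For polynomials $P,Q$ of degree less than $\kappa$, define
$$\mathcal B_n(P,Q)=(PQb)_\nu+\sum_{l,l'\ge0}(Pb)_{\nu+1+l}\,R_n(l,l')\,(Qb)_{n+l'} .\tag{2.5}$$
Reversing the rows in (2.3) gives
$$F_n=(-1)^{\kappa(\kappa-1)/2}\det\big(\mathcal B_n(z^i,z^j)\big)_{i,j=0}^{\kappa-1}.$$

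**A rescaled basis.** For a pair $\gamma=(j,r)$ with $r\ge0$, let $e_\gamma(P)$ be the coefficient of $t^r$ in $P(\omega_je^{it})$. Give $\gamma$ the weight $d(\gamma)=s_j+2r+1$. Identify a multi-index $k$ with the set $I=\{(j,r):r<k_j\}$, whose total weight is $\sum_jk_j(k_j+s_j)$.

Let $d_*$ be the $\kappa$-th smallest weight, counted with multiplicity. Put $\Lambda_0=\{d<d_*\}$ and $\Lambda=\{d\le d_*\}$. Then
$$\mathcal K=\{I:\ \Lambda_0\subset I\subset\Lambda,\ |I|=\kappa\}.\tag{2.6}$$
For $I\in\mathcal K$, the confluent Vandermonde determinant $V_I=\det(e_\gamma(z^l))_{0\le l<\kappa,\,\gamma\in I}$ has modulus $\prod_{i<j}|\omega_i-\omega_j|^{k_ik_j}$.

Fix $I_0\in\mathcal K$, and let $(P_\alpha)_{\alpha\in I_0}$ be the basis dual to $(e_\alpha)_{\alpha\in I_0}$. If $e_\gamma(P_\alpha)\ne0$, then $\gamma=\alpha$ or $\gamma\notin I_0$. In both cases $d(\gamma)\ge d(\alpha)$. Therefore the limits
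$$\mathcal E(\alpha,\gamma)=\lim_{n\to\infty}n^{(d(\alpha)-d(\gamma))/2}e_\gamma(P_\alpha)$$
exist, and they vanish for $\gamma\notin\Lambda$. Moreover, the vanishing order $o_j(\alpha)$ of $P_\alpha$ at $\omega_j$ satisfies
$$s_j+2o_j(\alpha)+1\ge d(\alpha).\tag{2.7}$$
In particular, $\mathcal E(\alpha,(j,r))\neq0$ only if $r=o_j(\alpha)$. Put $\widehat P_\alpha=n^{d(\alpha)/2}P_\alpha$.

**The entries.** The function $b$ is smooth away from the break points. By Lemma 2.2 and (2.7), the sequence $((\widehat P_\alpha b)_l)_{l\ge n}$ has $\ell^2$ norm
$$O\Big(\max_jn^{d(\alpha)/2-s_j-o_j(\alpha)-1/2}\Big)=O(n^{-1/2}).$$
So the double sum in (2.5) tends to zero on the rescaled basis. Applying Lemma 2.2 to the first term of (2.5) gives
$$\big(\mathcal B_n(\widehat P_\alpha,\widehat P_{\alpha'})\big)_{\alpha,\alpha'\in I_0}=\mathcal EW\mathcal E^{\mathsf T}+o(1).$$
Here $W$ is a bounded block diagonal matrix indexed by $\Lambda$, with entries
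$$W\big((j,r),(j,r')\big)=-b(\omega_j)J_j\,\omega_j^{-\nu}\,i^{-r-r'-s_j-1}\,\frac{(r+r'+s_j)!}{2\pi\,s_j!},$$
and $J_j$ is the jump of $(\log a)^{(s_j)}$ at $\omega_j$.

**The determinant.** Expand $\det(\mathcal EW\mathcal E^{\mathsf T})$ by the Cauchy–Binet formula. For $\alpha\in\Lambda_0$, the row $\alpha$ of $\mathcal E$ is the unit vector at $\alpha$. Hence only column sets $I\in\mathcal K$ contribute.

These sets all have total weight $w$, so $\det\mathcal E_I=V_I/V_{I_0}$. Since $W$ is block diagonal, $\det W_{I,I'}=0$ for distinct $I,I'\in\mathcal K$. Returning to the monomial basis, we find
$$n^wF_n=(-1)^{\kappa(\kappa-1)/2}\sum_{I\in\mathcal K}V_I^2\det W_{I,I}+o(1).$$

The blocks of $W_{I,I}$ are evaluated by the Laguerre moment determinant
$$\det\big((r+r'+s)!\big)_{r,r'=0}^{k-1}=\prod_{r=0}^{k-1}r!\,(r+s)! .$$
Finally, integrate by parts in (2.2) and use $\int_0^{2\pi}\log|e^{i\theta}-\omega_j|\,d\theta=0$. This gives $b(\omega_j)=e^{L_j(\lambda)}/G[a]$, and hence $b(\omega_j)J_j=X_j(\lambda)/G[a]$. Now (1.3) follows from (2.1) and (2.3). ∎

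### 2.3 Proof of Corollary 1.9

Choose one point $\lambda$ in each component with nonzero winding number, and transpose when that number is positive. Up to a unimodular factor, the sum in (1.3) is a nonzero trigonometric polynomial evaluated at $n(\theta_2-\theta_1,\dots,\theta_m-\theta_1)$.

This sequence is equidistributed on the torus, and the zero set of the polynomial has measure zero. Hence the integers $n$ with $|F_n(\lambda)|<n^{-w-1}$ have density zero. There are countably many components, so one set of density zero contains all but finitely many elements of each exceptional set. Apply Lemma 2.1 to its complement. ∎

## 3 Jordan curves with a break point

Let $\phi$ be as in Theorem 1.5, and let $\Omega$ be the interior of $\Gamma$. We may assume that $\Gamma$ is oriented clockwise, so that $\kappa=1$. We may also assume that the break point is $z=1$ and that $\phi$ vanishes there. Let $s$ be its order, and put $\alpha_\pm=\phi'(0\pm)$.

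Near the origin, $\Gamma$ consists of two arcs leaving in the distinct directions $\alpha_+$ and $-\alpha_-$. Let $\vartheta\in(0,2\pi)$ be the interior angle. After multiplying $\phi$ by a constant, we have $\arg\alpha_+=\vartheta/2$ and $\arg(-\alpha_-)=-\vartheta/2$. Then $\Omega$ contains a sector $S=\{0<|\lambda|<\lambda_0,\ |\arg\lambda|<\eta\}$ on which
$$|\phi(t)-\lambda|\ge c_0(|t|+|\lambda|),\qquad|t|\le\pi.\tag{3.1}$$

### 3.1 The near and far parts of the symbol

Fix a smooth cutoff $\chi$ that equals $1$ near $t=0$ and has small support.

**Lemma 3.1.** *If $\lambda_0$ is small, the following statements hold for $\lambda\in S$.*

*(a) For every $R$ there are functions $u^\pm_{rl}\in C^\beta$ such that, in the norm of $C^\beta$,*
$$(1-\chi)b_\lambda^{\pm1}=\sum_{0\le l\le r\le R}u^\pm_{rl}\,\lambda^r\log^l\lambda+O(|\lambda|^R).$$

*(b) There are constants $A\ne0$ and $C$ such that*
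$$(\chi b_\lambda^{\pm1})_k=\pm A\,\frac{b_\lambda(1)^{\pm1}}{\lambda}\,\frac{\operatorname{sgn}k}{k^{s+1}}+O\big(|\lambda|^{-C}|k|^{-s-3/2}\big),\qquad \frac{b_\lambda(1)^{\pm1}}{\lambda}=O(|\lambda|^{-C}).$$

*(c) As $\lambda\to0$ along the positive axis, $\lambda\,\partial_\lambda\log b_\lambda(1)\to-\gamma$, where $\operatorname{Re}\gamma=2-\vartheta/\pi>0$.*

*Proof.* Choose a second cutoff $\chi_1$, equal to $1$ near $0$, such that $\chi=1$ near its support. Write
$$\log a_\lambda=g_\lambda+\tilde g_\lambda,\qquad g_\lambda=\chi_1\log(\phi-\lambda).$$
Then $\tilde g_\lambda$ extends holomorphically to a full disc about $\lambda=0$, with values in $C^\beta$.

(a) On the support of $1-\chi$, the function $\mathcal Hg_\lambda$ is the sum of
$$\int_0^\delta K(t)\log(\phi(t)-\lambda)\,dt$$
and a similar integral over $[-\delta,0]$. Here $K$ is smooth in $t$ and in the point of evaluation.

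Since $\alpha_+\ne0$, we can write $K=\phi'\,Q(\phi)+O(t^{R+1})$ on $[0,\delta]$, with a polynomial $Q$. The first part integrates explicitly, to a function holomorphic at $\lambda=0$ plus $\log(-\lambda)\int_0^\lambda Q$. By (3.1), the second part has bounded $\lambda$-derivatives up to order $R+1$, so Taylor's formula applies to it.

The same holds on $[-\delta,0]$, and after differentiating in the point of evaluation. Exponentiating gives (a).

(b) For small $t$, the number $\phi(t)-\lambda$ avoids the positive axis, so its argument is bounded. Together with (3.1), this shows that
$$g_\lambda-\log\big|1+|\lambda|-z\big|$$
is bounded and has Lipschitz constant $O(1/|\lambda|)$. By (2.2), its $\mathcal H$-transform is $O(\log(1/|\lambda|))$. The transform of the subtracted logarithm is bounded.

Thus $\|b_\lambda^{\pm1}\|_\infty$ is at most a power of $1/|\lambda|$. So is each one-sided derivative of $\log a_\lambda$ near $t=0$. Now apply Lemma 2.2, noting that $J$ is a nonzero constant divided by $\lambda$.

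(c) Differentiate (2.2) in $\lambda$, pair $t$ with $-t$, and substitute $t=\lambda y$. By (3.1) and dominated convergence, the limit is
$$-\frac i\pi\int_0^\infty\Big(\frac1{\alpha_+y-1}-\frac1{-\alpha_-y-1}\Big)\frac{dy}y=-\frac i\pi\big(\operatorname{Log}(-\alpha_+)-\operatorname{Log}\alpha_-\big).$$
The two principal arguments are $\vartheta/2-\pi$ and $\pi-\vartheta/2$, which proves (c). ∎

### 3.2 Proof of Theorem 1.5

Suppose that (1.1) fails. Then (2.4) holds on $\Omega$. Fix a small $\varepsilon>0$. We bound $F_n$ from above and from below at points $\lambda$ of size $n^{-\varepsilon}$, and the two bounds will be incompatible.

**Separating the near part.** For $\kappa=1$, the Neumann series in (2.3) reads
$$F_n=\sum_{p\ge0}\ \sum b_{k_0}c_{-k_1}b_{k_2}\cdots c_{-k_{2p-1}}b_{k_{2p}} .\tag{3.2}$$
The inner sum runs over a set of tuples with all $k_i\ge n$ and $k_0-k_1+\dots+k_{2p}=n$. Any $2p$ of the indices determine the remaining one. So the $p$-th term is bounded by the $\ell^\infty$ norm of any one factor times the $\ell^1$ norms of the others, all taken over $|k|\ge n$.

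Let $\lambda\in S$ and $|\lambda|\ge n^{-\varepsilon}/2$. By Lemma 3.1(a) and Bernstein's estimate, these $\ell^1$ norms are $O(n^{1/2-\beta})$ for $(1-\chi)b_\lambda^{\pm1}$. By Lemma 3.1(b), they are $O(n^{C\varepsilon-1})$ for $\chi b_\lambda^{\pm1}$. We take $C\varepsilon<1/4$. Then, for large $n$, the series (3.2) is holomorphic and bounded by $1$ in this region.

Let $F_n^{\rm far}$ be the series (3.2) formed with $(1-\chi)b_\lambda$ and $(1-\chi)b_\lambda^{-1}$. Put $Y(\lambda)=b_\lambda(1)/\lambda$. By Lemma 3.1(c), as $\lambda\to0+$,
$$|b_\lambda(1)|\to\infty,\qquad Y(2\lambda)/Y(\lambda)\to2^{-\gamma-1}.\tag{3.3}$$

Replace the factors in (3.2) by their far parts one at a time, using the $\ell^\infty$ norm for the difference. The terms with $p\ge1$ change in total by $o(|Y(\lambda)|n^{-s-1})$. Hence, for positive $\lambda$ comparable to $n^{-\varepsilon}$,
$$F_n(\lambda)=F_n^{\rm far}(\lambda)+A\,Y(\lambda)\,n^{-s-1}(1+o(1)).\tag{3.4}$$

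**Removing the far part.** Choose an integer $R>(s+2)/\varepsilon$. The series (3.2) is a holomorphic function of its two coefficient sequences. It is bounded by $1$ when both have $\ell^1$ norm at most $1/2$.

Expand it about the limiting far parts at $\lambda=0$. Cauchy's estimates and Lemma 3.1(a) give
$$F_n^{\rm far}(\lambda)=\sum_{0\le l\le r\le R}f_{rl}(n)\,\lambda^r\log^l\lambda+O(\lambda^R),$$
uniformly in large $n$.

Let $(\mathcal Df)(\lambda)=f(2\lambda)$, and define
$$\mathcal A=\prod_{r=0}^R(\mathcal D-2^r)^{r+1}.$$
This operator annihilates every $\lambda^r\log^l\lambda$ with $l\le r\le R$. Apply it to (3.4) at $\lambda=n^{-\varepsilon}$. By (3.3),
$$(\mathcal AF_n)(n^{-\varepsilon})=A\,Y(n^{-\varepsilon})\,n^{-s-1}\Bigg(\prod_{r=0}^R\big(2^{-\gamma-1}-2^r\big)^{r+1}+o(1)\Bigg).$$
The product is nonzero because $|2^{-\gamma-1}|<1$, and $|Y(n^{-\varepsilon})|\to\infty$. So, for all large $n$,
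$$\max_{0\le p\le\deg\mathcal A}|F_n(2^pn^{-\varepsilon})|\ge n^{-s-1}.\tag{3.5}$$

**The upper bound.** By (2.4) and Hartogs' lemma, there is $\delta_1>0$ such that $|F_n|\le e^{-\delta_1n}$ on a fixed disc in $S$ centered on the positive axis, for large $n\in\mathcal N$.

Join this disc to a point $\lambda\ge n^{-\varepsilon}$ of the positive axis by $O(\log(1/\lambda))$ overlapping discs in $S$, with radii proportional to their distances from $0$. Since $|F_n|\le1$, the three circles theorem loses only a fixed factor in the exponent at each step. Thus
$$|F_n(\lambda)|\le\exp\big(-\delta_2\,n\,\lambda^{C'}\big),$$
where $\delta_2>0$ and $C'$ depends only on $S$. If also $C'\varepsilon<1/2$, this contradicts (3.5). ∎

**Remark 3.2.** Global injectivity is not needed. The same proof applies if all winding numbers are $0$ or $\pm1$, and each component with nonzero winding number has on its boundary a value taken only once, at a break point as in Theorem 1.5.

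## 4 Piecewise rational symbols

Let $\phi$ be piecewise rational. Let $\Sigma$ be a finite set containing the values at the break points. For each nonconstant piece, viewed as a rational function of its variable, let $\Sigma$ also contain its finite critical values and its finite values at $0$ and $\infty$.

A *root* is a local holomorphic solution $\theta=\tau(\lambda)$ of $p(\theta)=\lambda$, where $p$ is one of the pieces. Every root continues along every path in $\mathbb C\setminus\Sigma$, and $e^{i\tau(\lambda)}$ has only finitely many branches.

Put
$$\ell_j(\theta)=\log|e^{i\theta}-\omega_j|,\qquad S_j(\theta)=2-2\cos(\theta-\theta_j).$$
The function $S_j$ is entire, and $S_j=e^{2\ell_j}$ on the real axis. A *twist* is a vector of germs of the form
$$\Big(\prod_lS_j(\tau_l(\lambda))^{n_l}\Big)_{j=1}^m ,$$
where the finitely many roots $\tau_l$ and the integers $n_l$ do not depend on $j$. Vectors are multiplied componentwise.

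### 4.1 Analytic continuation in the spectral parameter

**Lemma 4.1.** *The vector $X=(X_1,\dots,X_m)$ of (1.2), taken on any component of $\mathbb C\setminus\Gamma$, continues meromorphically along every path in $\mathbb C\setminus\Sigma$. If the path ends off $\Gamma$, the continuation equals the vector (1.2) there, multiplied by a twist.*

*Proof.* Let $\lambda_*\notin\Sigma$. The equation $\phi(\theta)=\lambda_*$ has finitely many real solutions modulo $2\pi$, and none is a break point. Near each of them, replace a short segment of the contour in (1.2) by a small semicircle. The resulting integrals $L_j^*$ are holomorphic in a disc $\Delta$ about $\lambda_*$.

For $\lambda\in\Delta\setminus\Gamma$, the residue theorem shows that $L_j-L_j^*$ is a sum of terms $\pm2\ell_j(\tau(\lambda))$. The roots and signs do not depend on $j$. So on each component of $\Delta\setminus\Gamma$, the vectors $(e^{L_j})$ and $(e^{L_j^*})$ differ by a twist.

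Cover the path by finitely many such discs. The curve $\Gamma$ is nowhere dense, and twists continue along the path. The lemma follows. ∎

Now assume conditions 1 and 2 of Theorem 1.6, and put $v=\phi(\omega_1)$. Let $\tau_\pm(\lambda)$ be the roots of the two pieces adjacent to $\omega_1$ with $\tau_\pm(v)=\theta_1$. They are holomorphic and univalent near $v$. Therefore the functions
$$\rho_j(\lambda)=\frac{S_j(\tau_-(\lambda))}{S_j(\tau_+(\lambda))}\tag{4.1}$$
are holomorphic and nonzero near $v$.

**Lemma 4.2.** *Let $\widetilde X$ be a continuation of $X$ to a point close to $v$. There is an integer $M\ge1$ such that, for every $N\geq0$, continuing $MN$ times counterclockwise around $v$ multiplies $\widetilde X_j$ by $\rho_j^{MN}$.*

*Proof.* By condition 1, every preimage of $v$ other than $\omega_1$ is an interior point of a nonconstant piece. Deform the contour near these points as in Lemma 4.1. This changes $(e^{L_j})$ only by a twist.

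On the two sides of $\theta_1$, the kernel $\phi'(\theta)/(\phi(\theta)-\lambda)$ equals $1/(\theta-\tau_\pm(\lambda))$ plus a function holomorphic near $(\theta_1,v)$. So, up to a twist and a factor meromorphic at $v$, the component $\widetilde X_j$ equals
$$\exp\Bigg(-\frac i\pi\int_{\theta_1}^{\theta_1+\delta}\frac{\ell_j(\theta)\,d\theta}{\theta-\tau_+}-\frac i\pi\int_{\theta_1-\delta}^{\theta_1}\frac{\ell_j(\theta)\,d\theta}{\theta-\tau_-}\Bigg).$$

When $\lambda$ circles $v$ once counterclockwise, each $\tau_\pm$ circles $\theta_1$ once counterclockwise. By the Sokhotski–Plemelj formula, the two integrals change by $-2\pi i\,\ell_j(\tau_+)$ and $2\pi i\,\ell_j(\tau_-)$. The exponential is therefore multiplied by $\rho_j$. For $j=1$ the branch of $\ell_1$ is irrelevant, because $e^{2\ell_1}=S_1$ is single-valued.

A twist has finitely many branches, so it returns to itself after some number $M$ of turns. ∎

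### 4.2 Proof of Theorem 1.6

Suppose that (1.1) fails. The hypotheses are invariant under $z\mapsto1/z$, so we may take $\Omega$ and $\mathcal N$ as in Lemma 2.1. Pass to a subsequence along which $\omega_j^{-n}\to\zeta_j\in\mathbb T$ for every $j$. By (2.4) and Theorem 1.8,
$$\sum_{k\in\mathcal K}C_k\,\zeta^k\,X(\lambda)^k=0,\qquad\lambda\in\Omega,$$
in multi-index notation.

Continue this identity to a point near $v$ by Lemma 4.1, and then around $v$ by Lemma 4.2. On a small disc near $v$ we obtain
$$\sum_{k\in\mathcal K}C_k\,\zeta^k\,\widetilde X(\lambda)^k\,\big(\rho(\lambda)^k\big)^{MN}=0\qquad\text{for all }N\ge0.\tag{4.2}$$

We claim that $\rho_i/\rho_j$ is nonconstant for $i\ne j$. Put $R(z)=(z-\omega_i)/(z-\omega_j)$. Then $S_i(\theta)/S_j(\theta)=(\omega_j/\omega_i)R(e^{i\theta})^2$, and so
$$\frac{\rho_i}{\rho_j}=\Bigg(\frac{R(e^{i\tau_-})}{R(e^{i\tau_+})}\Bigg)^2 .$$
If this were constant, the transition map $e^{i\tau_-}\mapsto e^{i\tau_+}$ would equal $R^{-1}(c_1R(\cdot))$ for some $c_1\ne0$. That Möbius transformation fixes both $\omega_i$ and $\omega_j$, contrary to condition 3.

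We can therefore choose $\lambda$ so that the numbers $|\rho_j(\lambda)|$ are pairwise distinct and every $\widetilde X_j(\lambda)$ is finite and nonzero.

By (2.6), an element of $\mathcal K$ is specified by choosing $\kappa-|\Lambda_0|$ pairs from $\Lambda\setminus\Lambda_0$. Different pairs in this set belong to different break points. Hence exactly one $k\in\mathcal K$ maximizes $|\rho(\lambda)^k|$, namely the one that selects the largest $|\rho_j(\lambda)|$.

Divide (4.2) by $(\rho(\lambda)^k)^{MN}$ for this $k$, and let $N\to\infty$. We get $C_k\zeta^k\widetilde X(\lambda)^k=0$. This is impossible, since $C_k\ne0$. ∎

### 4.3 Proof of Corollary 1.7

(a) We check condition 3. Suppose that the transition map is a Möbius transformation $\mathcal M$. Differentiating $e^{i\tau_+}=\mathcal M(e^{i\tau_-})$ gives
$$\frac{d\tau_+}{d\tau_-}=\frac{z\mathcal M'(z)}{\mathcal M(z)},\qquad z=e^{i\tau_-}.$$
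The left side is algebraic in $\tau_-$. The right side is meromorphic and periodic in $\tau_-$. So both sides are constant.

Since $\mathcal M(\omega_1)=\omega_1$, either $\mathcal M(z)=z$ or $\mathcal M(z)=\omega_1^2/z$. In the first case $\omega_1$ is not a break point. In the second case $\phi$ is locally even about it. Both cases are excluded.

(b) The constant symbol is trivial. Otherwise all slopes are nonzero, because the vertices are distinct. If $\phi$ fails to be locally even about some break point, part (a) applies. If it is locally even about every break point, then $\Gamma$ is a line segment. No component then has nonzero winding number, and Lemma 2.1 gives (1.1). ∎

## A Logarithmic potentials: proof of Lemma 2.1

The passage from determinants to eigenvalues follows [17]. The standard facts on subharmonic functions used below can be found in [13].

Let $\mu_n$ be the normalized eigenvalue counting measure of $T_n[\phi]$. Let $\mu_\phi$ be the image of $d\theta/2\pi$ under $\phi$. Their logarithmic potentials are
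$$U_n(\lambda)=\frac1n\log|D_n[\phi-\lambda]|,\qquad U(\lambda)=\frac1{2\pi}\int_0^{2\pi}\log|\phi(\theta)-\lambda|\,d\theta .$$
Off $\Gamma$ we have $|G[a_\lambda]|=e^{U(\lambda)}$. Hence (2.1) and (2.3) give $\limsup U_n\le U$ there. They also give $U_n\to U$ on the components with winding number zero.

All the measures are supported in the disc of radius $\|\phi\|_\infty$. If (1.1) fails along $\mathcal N_0$, then $\mu_n\to\mu\ne\mu_\phi$ weakly along some $\mathcal N\subset\mathcal N_0$. Let $U_\mu$ be the potential of $\mu$. Along $\mathcal N$ we have $U_n\to U_\mu$ in $L^1_{\rm loc}$, and $\limsup U_n\le U_\mu$ everywhere.

The function $h=U_\mu-U$ is subharmonic off $\Gamma$. It is nonpositive almost everywhere there, and hence everywhere there. By the maximum principle, on each component either $h\equiv0$ or $h<0$. The first alternative holds when the winding number is zero.

Since $\beta>1/2$, the curve $\Gamma$ has zero area. If $h$ vanished on every component, then $U_\mu=U$ almost everywhere, and so $\mu=\mu_\phi$. Thus $h<0$ on some component $\Omega$ with nonzero winding number. After transposing if necessary, this number is negative, and (2.1) and (2.3) give (2.4). ∎
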